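# Moment-matched low-resolution waveform generation for continuous-variable quantum key distribution with leakage in all modes

Claude

*Autonomous unpublished manuscript*

## Abstract

Noise shaping lets continuous-variable quantum key distribution (CVQKD) transmitters use coarse digital-to-analog converters (DACs). However, it leaves in-band noise and emits data-dependent light outside the signal band, of which existing analyses cover at most a linear replica. We propose a transmitter without a quantizer: Alice draws the DAC words from a moment-matched distribution, and her data are the signal-mode amplitudes of the filtered waveform that she actually emits. We prove an asymptotic key-rate bound against arbitrary collective attacks on whole blocks, with every emitted mode given to the eavesdropper. The bound combines a Brascamp–Lieb estimate of the source's entropy deficit with an inequality that converts this deficit into a key-rate penalty. For a published 20-km link at an oversampling ratio of 12, a 3-bit DAC that also generates the pilot retains at least 97% of the Gaussian-modulation rate. Second-order delta–sigma modulation retains 90% at 3 bits and needs 4 bits to reach 97%. For a published 52.5-km link, a 4-bit design retains at least 95%, compared with 46% at 4 bits and 92.5% at 6 bits for wideband error feedback. One bit suffices in the limit of high oversampling. These figures are analytical bounds for a linear transmitter with a specified filter, evaluated at the excess noise of each full-resolution reference.

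## 1. Introduction

A CVQKD transmitter can only approximate Gaussian modulation, because its DAC has finitely many levels [1]. The restriction is most severe when the quantum signal shares those levels with a strong pilot. Coarse converters are attractive at high sampling rates, so it is useful to know how few bits suffice for a given key rate.

Two recent experiments address this question by noise shaping. W. Fan, Zhao, and Wang [2] use second-order delta–sigma modulation (DSM) at an oversampling ratio (OSR) of 12. They retain 89.8% of the full-resolution secret key rate (SKR) with 3 bits and 97.0% with 4 bits. L. Fan et al. [3] use ninth-order error-feedback noise shaping (EFNS) at an OSR of 5. They retain about 46%, 73%, and 92.5% with 4, 5, and 6 bits. Both groups count the remaining in-band error as excess noise.

The out-of-band error raises a separate problem. Unintended modes that depend on Alice's data are side channels [4–6], and the error of a deterministic quantizer is a function of those data. Reference [2] evaluates the linear part of one replica under a specified thermal-loss attack. Reference [3] models the error as decoupled from the data. Neither analysis bounds what an eavesdropper, Eve, can learn from nonlinear correlations.

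General attacks have been analyzed for discrete constellations sent in independent modes [7–9]. Denys, Brown, and Leverrier [8] find that about 64 states approach Gaussian modulation. An oversampled and filtered DAC waveform is different: its samples occupy overlapping optical modes, and most of the emitted modes are unused by Bob. Its average state is too large to diagonalize.

In this work, we remove the in-band quantization error and bound the leakage in all modes. Alice samples the DAC words directly and records what she emits, as is customary for discrete modulation. We show that a filter passing a fraction $1/p$ of the Nyquist band leaves an entropy deficit controlled by the sum of $p$ independent words. We then show that the entropy deficit controls the key rate, with constants independent of the block length. The resulting 3-bit design matches 4-bit DSM, and a 4-bit design exceeds 6-bit EFNS, under a stronger security model in each case.

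Several ingredients come from earlier work. Moment matching and the Hermite expansion of the $\chi^2$ divergence follow Wu and Verdú [10], and the single-mode quantum version is due to Lacerda, Renes, and Scholz [11]. Our use of the canonical purification follows Ref. [8]. A brighter virtual source followed by a beam splitter appears in Ref. [9]. Differentiating entropy along a Gaussian semigroup is the de Bruijn method [12]. To our knowledge, the filtered-source estimate in Eq. (6), the conversion of entropy deficit into the key rate in Eq. (20), and the resulting designs are new.

## 2. Transmitter Principle and Signal Model

Let $F_s$ be the sampling rate, $R_s$ the symbol rate, and $M=F_s/R_s$ the OSR. A block contains $N$ samples on each of the I and Q rails and carries $N_s=N/M$ symbols. The modulation variance is $V_A=2n$ in shot-noise units (SNU). Logarithms are natural, and $g(x)=(x+1)\ln(x+1)-x\ln x$.

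In units of its step, a $b$-bit DAC has levels $\pm\frac12,\ldots,\pm\frac{2^b-1}{2}$. Alice sends it the words

$$
y_i=c_i+\sqrt{s}\,Y_i,\qquad i=1,\ldots,2N. \tag{1}
$$

Here $c_i$ is a public pilot waveform. The $Y_i$ are private and independent. Each is distributed as $Y$ or $-Y$, where $Y$ has finite support, zero mean, and unit variance. We choose the distribution so that every $y_i$ is a DAC level. No rounding or clipping occurs.

We make two assumptions about the analog path.

1. The hold circuit, filter, IQ modulator, and attenuator act linearly, with the same real impulse response on both rails. Each block is treated as cyclic.
2. The folded power response $\Gamma(f)\propto\sum_l|G(f+lF_s)|^2$, where $G$ is the overall frequency response, equals one on the signal band and is at most one elsewhere.

The Gram matrix $\Gamma$ of the optical pulses is then a real symmetric circulant matrix with eigenvalues $\Gamma(f)$. The folding includes all zero-order-hold images. Let $\mathbf Y\in\mathbb C^N$ contain the I and Q variables as its real and imaginary parts. Up to a public displacement and a choice of optical mode basis, Alice emits the coherent state with amplitude vector

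$$
\boldsymbol\alpha=\sqrt{n/2}\;\Gamma^{1/2}\mathbf Y. \tag{2}
$$

The signal modes $u_1,\ldots,u_{N_s}$ are orthonormal pulses within the signal band, such as root-raised-cosine pulses, so $\Gamma u_k=u_k$. We complete them to an orthonormal eigenbasis of $\Gamma$ and write $\alpha_j=u_j^\dagger\boldsymbol\alpha$ and $n_j=\mathbb E|\alpha_j|^2$. Every signal mode has $n_k=n$.

Alice's data are $\alpha_k=\sqrt{n/2}\,u_k^\dagger\mathbf Y$. She obtains them by applying the matched filter to her own words. They equal the emitted amplitudes, so finite resolution contributes no excess noise. Its effects are that the amplitudes are not exactly Gaussian and that different modes are not independent.

One symmetry improves the bound. Suppose that $Y$ is symmetric and that the signal band lies in $0<f<F_s/2$. The mirror pulses $\bar u_k$ are then orthogonal to the signal modes, and we include them in the eigenbasis. Complex conjugation preserves the distribution of $\boldsymbol\alpha$ and exchanges the two sets of modes. We set $J=2$ in this case and $J=1$ otherwise.

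## 3. Entropy and Spectral Analysis

Consider the same source with its power multiplied by $t\ge1$. Its average state and entropy deficit are

$$
\tau_t=\mathbb E\,|\sqrt t\boldsymbol\alpha\rangle\langle\sqrt t\boldsymbol\alpha|,
\qquad
D(t)=\sum_{j=1}^N g(tn_j)-S(\tau_t). \tag{3}
$$

The deficit is the relative entropy between $\tau_t$ and the product $\sigma_t$ of thermal states with the same photon numbers, a standard measure of non-Gaussianity [13]. It is nonnegative and includes every correlation between modes, linear or otherwise.

Fix $\lambda>1$ and define

$$
r^2=\frac{\lambda n}{\lambda n+1},
\qquad
W=\frac{F_s}{N}\sum_f\sqrt{\frac{\Gamma(f)}{1-r^2+r^2\Gamma(f)}}, \tag{4}
$$

where the sum runs over the $N$ discrete frequencies. The effective bandwidth $W$ equals the two-sided passband width for an ideal filter and never exceeds $F_s$.

Let $p$ be a positive integer with $p\le F_s/W$. Let $S_p$ be the sum of $p$ independent copies of $Y$, divided by $\sqrt p$. Using the probabilists' Hermite polynomials, define

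$$
\Lambda_p(r)=\sum_{k\ge1}\frac{r^k}{k!}\,\big[\mathbb E\,\mathrm{He}_k(S_p)\big]^2. \tag{5}
$$

We show that, for every block length,

$$
\boxed{\,D(\lambda)\le\frac{2N}{p}\,\Lambda_p(r).\,} \tag{6}
$$

The sandwiched Rényi divergence is nondecreasing in its order, including in infinite dimensions [14,15]. Comparing orders one and two gives

$$
D(\lambda)\le\ln\operatorname{tr}\big(\tau_\lambda\sigma_\lambda^{-1/2}\tau_\lambda\sigma_\lambda^{-1/2}\big), \tag{7}
$$

where modes with $n_j=0$ are omitted.

Take one thermal mode $\sigma$ with photon number $\nu$, and put $\rho^2=\nu/(\nu+1)$. Expansion in the number basis gives

$$
|\langle\alpha|\sigma^{-1/2}|\alpha'\rangle|^2
=(\nu+1)\exp\!\big[-|\alpha|^2-|\alpha'|^2+2\operatorname{Re}(\bar\alpha\alpha')/\rho\big].
$$

For $\alpha=\sqrt{\nu/2}\,(v_1+iv_2)$, this equals $\mathcal K_\rho(v_1,v_1')\mathcal K_\rho(v_2,v_2')$, with the Mehler kernel

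$$
\begin{aligned}
\mathcal K_\rho(v,v')
&=\frac{1}{\sqrt{1-\rho^2}}\exp\frac{2\rho vv'-\rho^2(v^2+v'^2)}{2(1-\rho^2)}\\
&=\mathbb E_z\big[e^{zv-z^2/2}\,e^{\bar zv'-\bar z^2/2}\big].
\end{aligned} \tag{8}
$$

Here $z$ is a circular complex Gaussian variable with $\mathbb E|z|^2=\rho$.

The variables $v$ of all modes are an orthogonal transform of the $Y_i$. We apply the same transform to the variables $z$ and average over the independent words. With $m_i(z)=\mathbb E\,e^{zY_i-z^2/2}$, Eq. (7) becomes

$$
e^{D(\lambda)}\le\mathbb E_{\mathbf z}\prod_{i=1}^{2N}|m_i(z_i)|^2. \tag{9}
$$

The covariance $\Sigma$ of the circular Gaussian vector $\mathbf z$ consists of two diagonal blocks, each equal to $[\lambda n\Gamma(I+\lambda n\Gamma)^{-1}]^{1/2}$. Thus $\Sigma\le rI$, and every diagonal entry equals $rW/F_s\le r/p$.

Choose $\vartheta\in[0,1]$ so that $\widetilde\Sigma=\Sigma+\vartheta(rI-\Sigma)$ has diagonal entries $r/p$. Replacing $\Sigma$ by $\widetilde\Sigma$ adds an independent circular Gaussian vector to $\mathbf z$. This preserves the conditional mean of the entire function $\prod_i m_i$. By Jensen's inequality, the right side of Eq. (9) cannot decrease.

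We now use the Gaussian Brascamp–Lieb inequality in the form of Chen, Dafnis, and Paouris [16, Theorem 1(i)]. Suppose that centered, jointly Gaussian vectors $X_i$ have a joint covariance matrix at most $p$ times its block diagonal. Then, for nonnegative measurable functions $f_i$,

$$
\mathbb E\prod_i f_i(X_i)\le\prod_i\big[\mathbb E f_i(X_i)^p\big]^{1/p}.
$$

The hypothesis holds for $X_i=(\operatorname{Re}z_i,\operatorname{Im}z_i)$ because $\widetilde\Sigma\le rI$. Hence

$$
D(\lambda)\le\frac1p\sum_{i=1}^{2N}\ln\mathbb E|m_i(z)|^{2p},
\qquad \mathbb E|z|^2=\frac rp. \tag{10}
$$

Finally, $m_i(z)^p=\sum_k(\pm\sqrt p\,z)^k\,\mathbb E\,\mathrm{He}_k(S_p)/k!$. The powers of $z$ are orthogonal and $\mathbb E|\sqrt p\,z|^{2k}=k!\,r^k$. Each expectation in Eq. (10) therefore equals $1+\Lambda_p(r)$, which proves Eq. (6).

## 4. Security Analysis

### A. Source Model with All Leakage Modes

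Eve receives the entire optical field. She may apply any quantum channel to a block, using the same channel independently on every block. Bob heterodynes $N_s$ output modes with annihilation operators $B_k$. His efficiency $\eta$ and electronic noise $v_{\rm el}$ are trusted, and his phase correction is counted as part of the channel.

We define the transmittance $T$ and excess noise $\xi$ by the observed moments:

$$
\sqrt T\,n=\frac1{N_s}\sum_k\operatorname{Re}\mathbb E\big[\bar\alpha_k\langle B_k\rangle_y\big],
\qquad
T\Big(n+\frac\xi2\Big)=\frac1{N_s}\sum_k\langle B_k^\dagger B_k\rangle. \tag{11}
$$

The channel need not be linear or Gaussian. The source imperfection enters through any number $w\le\min(1,n)$ that satisfies

$$
w\ge\frac{\lambda n+1}{(\lambda-1)n}\,\frac{D(\lambda)}{JN_s}. \tag{12}
$$

By Eq. (6), this inequality holds for

$$
w=\frac{2M}{Jp}\,\frac{\Lambda_p(r)}{(n+1)r^2-n}. \tag{13}
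$$

The rest of this section does not use the independence of the words. With $J=1$, it applies to any finite ensemble of multimode coherent states having mean photon number $n$ in each signal mode.

*Entropy derivative.* Let $\pi_i>0$ and $|i\rangle$ be the eigenvalues and eigenvectors of $\tau_t$ on its support. Distinct coherent states are linearly independent, so the rank is finite and constant, and $S(\tau_t)$ is smooth in $t$. Each annihilation operator $a_j$ maps the support into itself. Decreasing $t$ is a pure-loss evolution, so

$$
t\frac{d\tau_t}{dt}=-\sum_j\Big(a_j\tau_ta_j^\dagger-\tfrac12\{a_j^\dagger a_j,\tau_t\}\Big),
$$

and therefore

$$
t\frac{dS(\tau_t)}{dt}=\sum_j\sum_{i,l}|\langle i|a_j|l\rangle|^2\,\pi_l\ln\frac{\pi_i}{\pi_l}. \tag{14}
$$

For a set $\mathcal J$ of modes with a common photon number $\nu=tn_j>0$, define

$$
C_{\mathcal J}=\frac1{|\mathcal J|}\sum_{j\in\mathcal J}\sum_{i,l}\sqrt{\pi_i\pi_l}\,|\langle i|a_j|l\rangle|^2.
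$$

The weights $|\langle i|a_j|l\rangle|^2\pi_l$ sum to $|\mathcal J|\nu$. By Jensen's inequality, these modes contribute at most $2|\mathcal J|\nu\ln(C_{\mathcal J}/\nu)$ to Eq. (14). Since $g'(\nu)=\ln(1+1/\nu)$, their contribution to $tD'(t)$ is at least

$$
|\mathcal J|\,\nu\ln\frac{\nu(\nu+1)}{C_{\mathcal J}^2}.
$$

This is nonnegative, because the Cauchy–Schwarz inequality gives $C_{\mathcal J}^2\le\nu(\nu+1)$.

For the set of signal modes, write $C^2=tn(tn+1)(1-x_t)$. When $J=2$, the mirror modes have the same $C$, since an antiunitary symmetry of $\tau_t$ exchanges the two sets. Dropping all other modes and using $-\ln(1-x)\ge x$ gives

$$
D'(t)\ge JN_s\,n\,x_t. \tag{15}
$$

There is consequently a $t\in[1,\lambda]$ for which

$$
w_t:=\frac{(tn+1)^2}{n+1}\,x_t\le w. \tag{16}
$$

Otherwise, integrating Eq. (15) and using $D(1)\ge0$ would give $D(\lambda)>JN_sw(\lambda-1)n/(\lambda n+1)$, contrary to Eq. (12). We fix this $t$.

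*Entanglement-based source.* Alice prepares the purification $\sum_i\sqrt{\pi_i}\,|\bar i\rangle|i\rangle$ of $\tau_t$, where the bar denotes conjugation in the number basis. She keeps the first system, whose signal-mode operators are $A_k$. In this state, $\langle A_kA_k^\dagger\rangle=tn+1$, and the average of $\langle A_ka_k\rangle$ over $k$ is $C$.

She passes the second system through a beam splitter of transmittance $1/t$ and keeps the reflected modes $F_k$. The transmitted state is exactly that of the physical transmitter. Let $|\Phi\rangle$ be the global pure state after Eve's attack.

All purifications are related by isometries. Alice's first system therefore contains a register whose measurement yields the words $y$. Let $\hat\alpha_k$ multiply this register by $\alpha_k(y)$. Before the beam splitter, $a_k$ acts on the state as $\sqrt t\,\hat\alpha_k$. Afterward, $F_k$ acts as $\sqrt{t-1}\,\hat\alpha_k$.

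For a family of operators $O_k$, write $[O]=N_s^{-1/2}\bigoplus_kO_k|\Phi\rangle$, and use the real part of the inner product. The vector $e=[\hat\alpha]/\sqrt n$ has unit length. The preceding identities and Eq. (11) give

$$
\begin{aligned}
[A^\dagger]&=\sqrt{(tn+1)(1-x_t)}\;e+d_A, &\|d_A\|^2&=(tn+1)x_t,\\
[F]&=\sqrt{(t-1)n}\;e,\\
[B]&=\sqrt{Tn}\;e+d_B, &\|d_B\|^2&=T\xi/2,
\end{aligned} \tag{17}
$$

where $d_A$ and $d_B$ are orthogonal to $e$.

Alice now forms the bosonic modes

$$
\tilde A_k=A_k\cosh\theta-F_k^\dagger\sinh\theta,
\qquad \cosh^2\theta=\frac{tn+1}{n+1}.
$$

Put $\epsilon=(1-\sqrt{1-x_t})\cosh^2\theta$, so that $0\le\epsilon\le w_t/(n+1)<1$. Equation (17) yields

$$
[\tilde A^\dagger]=\mu e+d_A\cosh\theta,\qquad
\mu=\sqrt{n+1}\,(1-\epsilon),
$$

$$
\|d_A\cosh\theta\|^2=w_t=(n+1)(2\epsilon\cosh^2\theta-\epsilon^2).
$$

The mean photon number $\tilde n$ of these modes satisfies

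$$
\tilde n+1=\mu^2+w_t=(n+1)(1+2\epsilon\sinh^2\theta).
$$

Thus $n\le\tilde n\le n+w_t$. By the Cauchy–Schwarz inequality, the average of $\operatorname{Re}\langle\tilde A_kB_k\rangle$ is at least $\mu\sqrt{Tn}-\sqrt{w_tT\xi/2}$.

Alice finally attenuates her modes by the factor $n/\tilde n$, restoring their mean photon number to $n$. Since $w_t\le1$,

$$
\frac{n\mu^2}{\tilde n}=n+\frac{n(1-w_t)}{\tilde n}
\ge\frac{n(n+1)}{n+w_t}\ge(n+1)\Big(1-\frac wn\Big).
$$

The average correlation is therefore at least $\zeta\sqrt{Tn(n+1)}$, where

$$
\zeta=\sqrt{1-\frac wn}-\sqrt{\frac{w\xi}{2n(n+1)}}. \tag{18}
$$

Ideal Gaussian modulation corresponds to $\zeta=1$. We assume $\zeta\ge0$.

### B. Holevo Information and SKR Penalties

Alice can make the average correlation exactly $\zeta\sqrt{Tn(n+1)}$. She rotates her modes and mixes them with thermal modes of photon number $n$. None of her virtual operations changes the joint state of Bob and Eve. Averaged over symbols and opposite phase rotations, the Alice–Bob covariance matrix is

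$$
\begin{pmatrix}VI_2&Z\sigma_z\\ Z\sigma_z&V_BI_2\end{pmatrix},
\qquad
\begin{aligned}
V&=1+V_A,\\ V_B&=1+T(V_A+\xi),\\ Z^2&=\zeta^2T(V^2-1).
\end{aligned} \tag{19}
$$

We show that the asymptotic reverse-reconciliation SKR satisfies

$$
\boxed{\,K\ge\frac{\gamma R_s}{\ln2}\,\big[\beta I_{AB}-\chi_{BE}\big],\,} \tag{20}
$$

where $\beta\le1$ is the reconciliation efficiency and $\gamma$ is the fraction of symbols used for key. The quantities $I_{AB}$ and $\chi_{BE}$ are those of the Gaussian state $\omega$ with covariance (19).

With $\chi_{\rm het}=(2-\eta+2v_{\rm el})/\eta$ and $\Pi=VV_B-Z^2$, the trusted-detector formulas [17] are

$$
I_{AB}=\ln\frac{V_B+\chi_{\rm het}}{1+T\xi+\chi_{\rm het}},
\qquad
\chi_{BE}=\sum_{i=1}^2g\Big(\frac{\nu_i-1}2\Big)-\sum_{i=3}^4g\Big(\frac{\nu_i-1}2\Big), \tag{21}
$$

where the positive numbers $\nu_i$ satisfy

$$
\begin{aligned}
\nu_1\nu_2&=\Pi,&\nu_1-\nu_2&=V-V_B,\\
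\nu_3\nu_4&=\frac{V+\chi_{\rm het}\Pi}{V_B+\chi_{\rm het}},&
\nu_3-\nu_4&=\frac{\Pi-1+\chi_{\rm het}(V-V_B)}{V_B+\chi_{\rm het}}.
\end{aligned} \tag{22}
$$

The remaining step is Gaussian extremality [18,19], which we spell out because the symbols within a block are correlated. Let $\varrho$ be the state of the $2N_s$ modes of Alice and Bob, and let $\mathbf x$ be Bob's outcomes referred to the channel output. Giving Eve a full purification of $\varrho$ can only reduce $h(\mathbf x|E)$.

Let $\mathcal M$ denote the detection map that retains Alice's modes, the modes purifying the detector noise, and $\mathbf x$. Ideal heterodyne detection has rank-one effects, so

$$
h(\mathbf x|E)\ge S(\mathcal M\varrho)-S(\varrho).
$$

Put $\Omega=\omega^{\otimes N_s}$. By continuity, we may take $\omega$ to have full rank. The logarithms of $\Omega$ and $\mathcal M\Omega$ are quadratic on their supports, and their expectations depend only on the moments in Eq. (19). Hence

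$$
\begin{aligned}
D(\varrho\|\Omega)&=S(\Omega)-S(\varrho),\\
D(\mathcal M\varrho\|\mathcal M\Omega)&=S(\mathcal M\Omega)-S(\mathcal M\varrho).
\end{aligned}
$$

Monotonicity of relative entropy gives

$$
h(\mathbf x|E)\ge S(\mathcal M\Omega)-S(\Omega)
=N_s\big\{\ln[2\pi e(V_B+\chi_{\rm het})]-\chi_{BE}\big\}.
$$

Gaussian distributions maximize entropy at fixed second moment, so Eq. (11) also gives

$$
h(\mathbf x)\le N_s\ln[2\pi e(V_B+\chi_{\rm het})],
\qquad
h(\mathbf x|y)\le N_s\ln[2\pi e(1+T\xi+\chi_{\rm het})].
$$

The Devetak–Winter rate per block [20] is $h(\mathbf x|E)-\beta h(\mathbf x|y)-(1-\beta)h(\mathbf x)$. Substituting the three bounds proves Eq. (20).

## 5. Design Setup

We evaluate the bound for the two links in Table 1. In each case, $\xi$ is the excess noise measured with the full-resolution transmitter.

**Table 1. Published link parameters. Both links use $V_A=4$.**

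| Link | $R_s$ (GBaud) | $T$ | $\xi$ | $\eta$ | $v_{\rm el}$ | $\beta$ | $\gamma$ |
|---|---|---|---|---|---|---|---|
| A, 20 km [2] | 0.5 | 0.355 | 0.016 | 0.72 | 0.076 | 0.98 | 0.84 |
| B, 52.5 km [3] | 1 | 0.093 | 0.0282 | 0.569 | 0.066 | 0.96 | 0.875 |

The random part $\sqrt s\,Y$ of each word is built from two distributions:

$$
\begin{aligned}
P_6&=\tfrac1{128}(1,13,50,50,13,1)&&\text{on }\{-\tfrac52,\ldots,\tfrac52\},&s&=\tfrac34,\\
P_3&=\tfrac16(1,4,1)&&\text{on }\{-1,0,1\},&s&=\tfrac13.
\end{aligned} \tag{23}
$$

The second is the three-point Gauss–Hermite rule. Both are symmetric with fourth moment $3s^2$, so they match a Gaussian through order five. We take $r^2=0.7$, for which $(n+1)r^2-n=0.1$. The Appendix proves

$$
\Lambda_3(r)\le2.66\times10^{-6}\ \text{ for }P_6,
\qquad
\Lambda_6(r)\le2.63\times10^{-5}\ \text{ for }P_3. \tag{24}
$$

**Table 2. Transmitter designs, with $w$ rounded up from Eq. (13).**

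| Design | Link | Bits | OSR | Distribution | $p$ | Maximum $W$ (GHz) | $J$ | $w$ |
|---|---|---|---|---|---|---|---|---|
| 1 | A | 3 | 12 | $P_6$ | 3 | 2 | 2 | $1.07\times10^{-4}$ |
| 2 | A | 2 | 24 | $P_3$ | 6 | 2 | 2 | $1.06\times10^{-3}$ |
| 3 | B | 4 | 5 | $P_6$ | 3 | 5/3 | 1 | $8.9\times10^{-5}$ |
| 4 | B | 5 | 5 | $P_6*P_6*P_6$ | 1 | unrestricted | 2 | $1.33\times10^{-4}$ |

Designs 1 and 2 keep the 300-MHz center frequency and the 750-MHz pilot of Ref. [2]. The pilot $c_i$ consists of two square waves in quadrature, with amplitude $c=1$ in design 1 and $c=\frac12$ in design 2. All words then lie on the available levels, and no pilot harmonic falls in the signal band.

A square wave with a period of $Q$ samples has fundamental amplitude $c_1=4c/[Q\sin(\pi/Q)]$. The pilot-to-signal power ratios $Mc_1^2/(2s)$ are therefore 13.7 and 14.8. Both lie in the range of 10–20 found favorable in Ref. [2].

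An ideal 1-GHz low-pass filter satisfies $W\le2$ GHz, but a sharp edge is unnecessary. Design 1 can use a folded response attenuated by at least 10 dB above 0.85 GHz, 20 dB above 1.0 GHz, and 40 dB above 1.2 GHz. For long blocks, Eq. (4) gives

$$
W\le2\,(0.85+0.15\times0.520+0.2\times0.181+1.8\times0.0183)\ \text{GHz}<2\ \text{GHz}.
$$

Link B uses pilot symbols in separate time slots, 20 dB above the quantum signal. Their power per rail is $100s/M$ in squared DAC steps. They fit the DAC range if their peak-to-average power ratio per rail is at most 3.75 in design 3, or 5.3 in design 4.

Both designs assume an I/Q pair of DACs, whereas Ref. [3] describes a real waveform at an intermediate frequency. Design 3 centers the signal on the carrier and adds a low-pass filter. Design 4 keeps the 1.2-GHz center frequency and needs no bandwidth restriction. It is essentially shaped 256-QAM at the sampling rate, close to the setting of Refs. [8,9].

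## 6. Results and Discussion

Table 3 evaluates Eq. (20). The values of $\beta I_{AB}$ are 0.38035 nats for link A and 0.09081 nats for link B.

**Table 3. Calculated SKR bounds and published estimates. Each fraction refers to its own calculated or measured full-resolution rate.**

| Link | Method | Bits | OSR | $\chi_{BE}$ (nats) | $K$ (Mbps) | Fraction |
|---|---|---|---|---|---|---|
| A | Gaussian, calculated | – | – | 0.28939 | 55.1 | 100% |
| A | DSM, reported [2] | 3 | 12 | – | 46.38 | 89.8% |
| A | DSM, reported [2] | 4 | 12 | – | 50.11 | 97.0% |
| A | **Design 1** | **3** | 12 | 0.29181 | ≥ 53.6 | **≥ 97.3%** |
| A | **Design 2** | **2** | 24 | 0.29768 | ≥ 50.0 | **≥ 90.8%** |
| B | Gaussian, calculated | – | – | 0.07992 | 13.75 | 100% |
| B | EFNS, reported [3] | 4 | 5 | – | 6.35 | 46% |
| B | EFNS, reported [3] | 5 | 5 | – | 10.06 | 73% |
| B | EFNS, reported [3] | 6 | 5 | – | 12.79 | 92.5% |
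| B | **Design 3** | **4** | 5 | 0.08045 | ≥ 13.0 | **≥ 95.0%** |
| B | **Design 4** | **5** | 5 | 0.08058 | ≥ 12.9 | **≥ 93.9%** |

For link A, the listed parameters give a Gaussian rate of 55.1 Mbps, while Ref. [2] reports 51.66 Mbps. The fractions are therefore the appropriate comparison. Alternatively, Eq. (20) with $\zeta=1$ and the measured DSM noise values of 0.028 and 0.019 SNU gives 49.3 and 53.6 Mbps. By either comparison, design 1 matches 4-bit DSM and reduces the 3-bit penalty by a factor of almost four. It does so while accounting for every leakage mode.

The penalty vanishes at high OSR even with a 1-bit DAC. Let the words be $\pm\frac12$, biased so that their mean is a square-wave pilot of amplitude $c$. Then $s=\frac14-c^2$, and a fixed pilot-to-signal ratio requires $c^2=O(1/M)$. Keep $W$ bounded by a constant $W_0$ and take $p=\lfloor F_s/W_0\rfloor$, so that $M/p$ stays bounded.

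Hoeffding's lemma gives $\mathbb E\,e^{uY}\le e^{u^2/(8s)}$ for real $u$. Hence $|m_i(z/\sqrt p)|^{2p}\le e^{|z|^2}$ once $s\ge\frac18$. This bound is integrable when $\mathbb E|z|^2=r<1$. Also, $m_i(z/\sqrt p)^p\to1$ pointwise, because $Y$ is standardized and uniformly bounded. Dominated convergence gives $\Lambda_p(r)\to0$. Thus $w\to0$, and Eq. (20) tends to the Gaussian-modulation rate.

The scope of these results is narrower than that of an experiment. We have not built the transmitters, and we do not claim that the filter used in Ref. [2] meets the bandwidth condition. Passband ripple, modulator nonlinearity, and block-edge effects lie outside the model of Section 2. The security statement is asymptotic and concerns collective attacks on blocks.

Table 3 also assumes that the new waveform leaves the other noise sources unchanged. It fills the filter passband with modulation, including the region around the pilot, which may affect phase recovery. A single-detector heterodyne receiver should place its image band outside that passband. Equation (20) remains valid for whatever $\xi$ is measured. For example, design 1 still gives at least 49.5 Mbps if $\xi$ rises by half to 0.024 SNU, above the recalculated 3-bit DSM rate.

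A further cost is randomness, since every word is drawn afresh. Design 1 consumes about 44 bits of entropy per symbol, or 22 Gbit/s.

## 7. Conclusion

We have shown that a low-resolution CVQKD transmitter can approach Gaussian-modulation performance by sampling its DAC words directly and using the emitted amplitudes as data. Finite resolution then causes no in-band quantization error. Its effect on security is controlled by one entropy deficit, which we bound using the word distribution and an effective filter bandwidth. Within the stated model, three bits retain 97% of the ideal rate on the 20-km link, and four bits retain 95% on the 52.5-km link. These bounds exceed the published noise-shaping results at equal resolution and hold when Eve processes all emitted modes jointly.

**Data Availability Statement.** No experiments or simulations were performed. Measured values are taken from Refs. [2,3], and all other numbers are evaluations of the displayed formulas.

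## Appendix: Hermite Series of a Lattice Distribution

Suppose that $S_p$ has probabilities $P_\ell$ on a lattice $\{v_\ell\}$ of spacing $\delta$ and matches the Gaussian moments through order five. Let $\varphi$ be the standard Gaussian density, and define

$$
q_\ell=\delta\varphi(v_\ell),\qquad
\Xi=\sum_\ell\frac{(P_\ell-q_\ell)^2}{q_\ell},\qquad
\kappa=\frac{4\pi^2}{\delta^2},
$$

$$
\Theta(u)=2\sum_{j\ge1}e^{-uj^2},\qquad
L(r)=\Theta\big(\kappa(1-r)\big)\big[1+\Theta(\kappa r/2)\big].
$$

We prove that, for $r\le r_1<1$,

$$
\begin{aligned}
\Lambda_p(r)\le{}&L(r)+\Big(\frac r{r_1}\Big)^6\Big[1+\Theta\Big(\frac{\kappa(1-r_1^2)}2\Big)\Big]\Xi\\
&+2\,\Theta\Big(\frac{\kappa(1-r^2)}2\Big)\sqrt{\Xi\,[1+\Theta(\kappa/2)]}+64L(r/2).
\end{aligned} \tag{A1}
$$

For a signed measure $\psi$, let $\psi_k=\int\mathrm{He}_k\,d\psi/\sqrt{k!}$ and

$$
\|\psi\|_r^2=\sum_{k\ge0}r^k\psi_k^2=\iint\mathcal K_r\,d\psi\,d\psi.
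$$

Set $E=q-\varphi$ and $R=P-q$, viewed as measures. Then

$$
\Lambda_p(r)=\|E\|_r^2+2\langle E,R\rangle_r+\|R\|_r^2.
$$

We bound these three terms in turn. Poisson summation gives

$$
\int e^{zv-z^2/2}\,dE(v)=\sum_{j\ne0}e^{i\phi_j}\,e^{i\sqrt\kappa jz-\kappa j^2/2},
$$

with real phases $\phi_j$. By Eq. (8),

$$
\|E\|_r^2\le\sum_{j,j'\ne0}e^{-\kappa(1-r)(j^2+j'^2)/2}\,e^{-\kappa r(j-j')^2/2}\le L(r). \tag{A2}
$$

The last step applies the arithmetic–geometric mean inequality to the first factor.

Next, $\mathcal K_r(v,v')\varphi(v')$ is a Gaussian density in $v'$ with variance $1-r^2$. Poisson summation gives, for every $v$,

$$
\Big|\sum_\ell\mathcal K_r(v,v_\ell)q_\ell-1\Big|\le\Theta\big(\kappa(1-r^2)/2\big). \tag{A3}
$$

The case $r=0$ and the Cauchy–Schwarz inequality give $\sum_\ell|P_\ell-q_\ell|\le\sqrt{\Xi[1+\Theta(\kappa/2)]}$. Together, these estimates bound $2|\langle E,R\rangle_r|$ by the third term of Eq. (A1).

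Finally, the kernel is positive and symmetric, so

$$
\|R\|_{r_1}^2\le\sum_\ell\frac{(P_\ell-q_\ell)^2}{q_\ell}\sum_{\ell'}\mathcal K_{r_1}(v_\ell,v_{\ell'})q_{\ell'}
\le\big[1+\Theta(\kappa(1-r_1^2)/2)\big]\Xi.
$$

Orders $k\ge6$ contribute at most $(r/r_1)^6\|R\|_{r_1}^2$ to $\|R\|_r^2$. For $k\le5$, moment matching gives $R_k=-E_k$. These orders contribute at most $64\|E\|_{r/2}^2\le64L(r/2)$. This proves Eq. (A1).

Table 4 lists the terms of $\Xi$. The threefold convolution of $P_6$ has variance $9/4$ in squared DAC steps, so $\kappa=9\pi^2$. The sixfold convolution of $P_3$ has variance 2, so $\kappa=8\pi^2$.

**Table 4. Terms of $\Xi$ at nonnegative levels $\ell$. Entries are scaled by $2^{21}$ for $P_6^{*3}$ (left) and by $6^6$ for $P_3^{*6}$ (right). The ratios are rounded up.**

| $\ell$ | $P_\ell$ | $q_\ell$ | $(P_\ell-q_\ell)^2/q_\ell$ | $\ell$ | $P_\ell$ | $q_\ell$ | $(P_\ell-q_\ell)^2/q_\ell$ |
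|---|---|---|---|---|---|---|---|
| 0.5 | 527907 | 527619.99 | 0.1562 | 0 | 13236 | 13161.415 | 0.4227 |
| 1.5 | 338069 | 338299.59 | 0.1572 | 1 | 10224 | 10250.120 | 0.0666 |
| 2.5 | 138867 | 139079.12 | 0.3236 | 2 | 4815 | 4841.814 | 0.1485 |
| 3.5 | 36789 | 36660.86 | 0.4480 | 3 | 1400 | 1387.203 | 0.1181 |
| 4.5 | 6247 | 6196.173 | 0.4170 | 4 | 246 | 241.060 | 0.1013 |
| 5.5 | 657 | 671.467 | 0.3118 | 5 | 24 | 25.4075 | 0.0780 |
| 6.5 | 39 | 46.6558 | 1.2563 | 6 | 1 | 1.62425 | 0.2400 |
| 7.5 | 1 | 2.07858 | 0.5597 | ≥ 7 | 0 | 0.0645 | 0.0645 |
| ≥ 8.5 | 0 | 0.0605 | 0.0605 | | | | |

Counting each nonzero level twice gives $\Xi\le3.52\times10^{-6}$ and $\Xi\le4.41\times10^{-5}$, respectively.

Take $r^2=0.7$ and $r_1^2=0.92$. For $P_6^{*3}$, the first three terms of Eq. (A1) are at most $1.001\times10^{-6}$, $1.640\times10^{-6}$, and $1.3\times10^{-8}$. For $P_3^{*6}$, they are at most $5.02\times10^{-6}$, $2.108\times10^{-5}$, and $1.95\times10^{-7}$. The fourth term is below $10^{-17}$ in both cases. Adding the terms proves Eq. (24).
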